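\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\stardom}{\Omega_{a,b}^{\mathrm{star}}}
\newcommand{\lensdom}{\Omega_{a,b}^{\mathrm{lens}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spectral positions on the torus]{An elementary proof of the spectral position theorem for Neumann domains on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable eigenfunction on the flat torus has lens-like and star-like Neumann domains. Band, Egger and Taylor proved that, as the aspect ratio grows, the spectral position of the lens tends to infinity, while that of the star is eventually one, with a simple eigenvalue. We give a short proof of their theorem by comparing the Neumann eigenfunctions of the star with three translates of the torus eigenfunction. The argument needs no isoperimetric inequality and no area estimate. It applies to every aspect ratio greater than one, which answers a question of those authors.
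\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neumann domains}

Let $f$ be a Morse function on a closed Riemannian surface, with $-\Delta f=\lambda f$. For a critical point $r$, write $W^{s}(r)$ and $W^{u}(r)$ for its stable and unstable manifolds under the flow of $-\nabla f$. The following notions originate in \cite{Zel,MF}.

\begin{defn}\cite{BF}
The \emph{Neumann domains} of $f$ are the connected components of the sets $W^{s}(r_{-})\cap W^{u}(r_{+})$, where $r_{-}$ is a minimum and $r_{+}$ is a maximum. The \emph{Neumann line set} is the closure of the union of $W^{s}(r)\cup W^{u}(r)$ over all saddles $r$.
\end{defn}

When $f$ has a saddle, the Neumann domains are the components of the complement of the Neumann line set \cite[Proposition 1.3]{BF}.

\subsection{Spectral position}

A Neumann eigenfunction of a domain $\Omega$, with eigenvalue $\mu$, is a nonzero $u\in W^{1,2}(\Omega)$ such that
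\begin{equation}\label{eq:weak}
\int_{\Omega}\nabla u\cdot\nabla\phi=\mu\int_{\Omega}u\phi\qquad\text{for all }\phi\in W^{1,2}(\Omega).
\end{equation}
We take all functions to be real valued.

\begin{defn}\cite{BET}
The \emph{spectral position} $N_{\Omega}(\lambda)$ of a Neumann domain $\Omega$ of $f$ is the number of Neumann eigenvalues of $\Omega$ in $[0,\lambda)$, counted with multiplicity.
\end{defn}

The spectral theory of general Neumann domains is developed in \cite{BCE}. We will not need it, since the domains below are explicit.

\subsection{Torus eigenfunctions}

Let $a=1/(4m_{x})$ and $b=1/(4m_{y})$ with $m_{x},m_{y}\in\N$. Exchanging the variables if necessary, assume $a\geq b$, and set
\[
\alpha:=\frac{\pi}{2a},\qquad\beta:=\frac{\pi}{2b},\qquad p:=\frac{a^{2}}{b^{2}}=\frac{\beta^{2}}{\alpha^{2}}\geq1,\qquad\lambda_{a,b}:=\alpha^{2}+\beta^{2}.
\]
The functions
\begin{equation}\label{eq:fgh}
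f:=\sin\alpha x\,\cos\beta y,\qquad g:=\cos\alpha x\,\sin\beta y,\qquad h:=\cos\alpha x\,\cos\beta y
\end{equation}
are translates of a single separable eigenfunction on $\R^{2}/\Z^{2}$, with eigenvalue $\lambda_{a,b}$. Every Neumann domain of $f$ is a translate of one of
\begin{equation}\label{eq:domains}
\begin{aligned}
\stardom&=\{(x,y):\ |x|<a,\ \ |y|<\gamma(x)\},\\
\lensdom&=\{(x,y):\ 0<x<2a,\ \ \gamma(x)<y<2b-\gamma(x)\},
\end{aligned}
\end{equation}
where
\[
\gamma(x):=\beta^{-1}\arcsin\left(|\cos\alpha x|^{p}\right).
\]
Both domains have discrete Neumann spectrum. These facts are checked in Appendix \ref{sec:appendix}.

\begin{thm}\label{thm:main}~
\begin{enumerate}
\item\label{enu:lens} The lens-like domains satisfy $N_{\lensdom}(\lambda_{a,b})\geq\lfloor a/(3b)\rfloor$. In particular, their spectral position tends to infinity as $a/b\to\infty$.
\item\label{enu:star} For every $a>b$ we have $N_{\stardom}(\lambda_{a,b})=1$, and the Neumann eigenvalue $\lambda_{a,b}$ of $\stardom$ is simple.
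\end{enumerate}
\end{thm}

\begin{rem}
This contains the main theorem of Band, Egger and Taylor \cite[Theorem 1.4]{BET}, which in turn refines \cite[Proposition 1.7]{BF}. They prove part (\ref{enu:star}) for $a/b>c$, where their estimates give $c\approx1.66$ and their numerics indicate $c\approx1.1407$, and they ask whether it holds for all $a>b$. The range $a>b$ is optimal, as the eigenvalue is double when $a=b$ (Remark \ref{rem:square}).
\end{rem}

The proof of part (\ref{enu:star}) in \cite{BET} sorts the eigenfunctions of the star into four symmetry classes. Two classes are excluded by Courant's nodal theorem and P\'olya's inequality between Neumann and Dirichlet eigenvalues. The main difficulty is to order the other two. This is done through an auxiliary sector, using Bandle's isoperimetric inequality \cite{Ban} and an estimate of the area of the star against a Bessel zero. (The analogous ordering for rhombi is treated in \cite{Siu}.)

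Our observation is that the translate $g$ has a positive outward normal derivative along the upper boundary of the star. As a result, a single integral identity, applied with $f$, $g$ and $h$ in turn, replaces all the tools just listed. The identity is Picone's, in the form used in \cite{AH}, and bounding eigenvalues from below by means of a positive function goes back to Barta \cite{Bar}. From \cite{BET} we keep the sorting by symmetry, and the idea of excluding doubly even eigenfunctions through an interior nodal domain, which is traced there to Pleijel \cite{Ple}.

For part (\ref{enu:lens}), the two proofs in \cite{BET} use either Kr\"oger's inequality \cite{Kro} with the area estimate, or spectral convergence on thin domains, an approach they credit to Hillairet and Cox. We use only test functions of one variable, which is the elementary half of the latter approach.

Section \ref{sec:lens} proves part (\ref{enu:lens}). Section \ref{sec:basic} computes the normal derivatives of $f$ and $g$ on the star. Section \ref{sec:symmetry} deduces part (\ref{enu:star}) from two propositions, which are proved in Section \ref{sec:proofs}.

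\section{Proof of Theorem \ref{thm:main}, part (\ref{enu:lens})}\label{sec:lens}

\begin{proof}[Proof of Theorem \ref{thm:main}, (\ref{enu:lens})]
On $J:=[a/2,3a/2]$ we have $|\cos\alpha x|^{p}\leq1/\sqrt{2}$, so $\gamma\leq b/2$. Hence each vertical section of $\lensdom$ over $J$ has length between $b$ and $2b$. Put $k:=\lfloor a/(3b)\rfloor$. Let $\psi(x)$ be a linear combination of the functions $\sin\left(j\pi(\frac{x}{a}-\frac{1}{2})\right)$, $1\leq j\leq k$, on $J$, extended by zero outside $J$. Then
\[
\int_{\lensdom}|\nabla\psi|^{2}\leq2b\int_{J}(\psi')^{2}\ud x\leq2b\,\frac{k^{2}\pi^{2}}{a^{2}}\int_{J}\psi^{2}\ud x\leq\frac{2\pi^{2}}{9b^{2}}\int_{\lensdom}\psi^{2}.
\]
These functions form a $k$-dimensional space, and $2\pi^{2}/(9b^{2})<\beta^{2}<\lambda_{a,b}$. By the min-max principle, at least $k$ eigenvalues lie below $\lambda_{a,b}$.
\end{proof}

\section{Basic analysis on the star-like domain}\label{sec:basic}

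From now on $\Omega:=\stardom$ and $\lambda:=\lambda_{a,b}$, and an eigenfunction means a Neumann eigenfunction of $\Omega$. Eigenfunctions are real analytic inside $\Omega$. We use nothing about their boundary regularity.

Two observations take care of the cusps at $(\pm a,0)$. First, $\Omega$ is bounded by four monotone arcs, and its horizontal and vertical sections are intervals. Integrating along these sections gives the divergence theorem for Lipschitz vector fields on $\Omega$, and likewise on its right and upper halves.

Second, since $\gamma$ is even and strictly decreasing on $[0,a]$,
\begin{equation}\label{eq:starshaped}
t\,\overline{\Omega}\subset\Omega\qquad\text{for }0<t<1.
\end{equation}
So for $\phi\in W^{1,2}(\Omega)$ the dilate $\phi_{t}(z):=\phi(tz)$ is defined in a neighborhood of $\overline{\Omega}$. By the continuity of dilations in $L^{2}(\R^{2})$, applied to $\phi$ and $\nabla\phi$ extended by zero,
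\begin{equation}\label{eq:dilation}
\phi_{t}\to\phi\quad\text{in }W^{1,2}(\Omega)\quad\text{as }t\nearrow1.
\end{equation}
Mollifying $\phi_{t}$ shows that $C^{\infty}(\overline{\Omega})$ is dense in $W^{1,2}(\Omega)$.

The next computation is the basis of the proof. We write $\nu$ for the outward unit normal.

\begin{lem}\label{lem:normal}~
\begin{enumerate}
\item\label{enu:sign} On the upper boundary $\{y=\gamma(x),\ 0<|x|<a\}$ we have $\partial_{\nu}f=0$. There, $\partial_{\nu}g>0$ if $a>b$, and $\partial_{\nu}g=0$ if $a=b$.
\item\label{enu:eig} The function $f$ is an eigenfunction with eigenvalue $\lambda$. The function $g$ is an eigenfunction if and only if $a=b$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of the upper boundary, $\Omega$ is given by $\log\sin\beta y-p\log\cos\alpha x<0$. Hence $n:=(p\alpha\tan\alpha x,\ \beta\cot\beta y)$ is a positive multiple of $\nu$. Using $p\alpha^{2}=\beta^{2}$ we find
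\begin{align*}
n\cdot\nabla f&=(p\alpha^{2}-\beta^{2})f=0,\\
n\cdot\nabla g&=\beta^{2}\left(\cot^{2}\beta y-\tan^{2}\alpha x\right)g=\beta^{2}\left(\frac{1}{\sin^{2}\beta y}-\frac{1}{\cos^{2}\alpha x}\right)g.
\end{align*}
On the upper boundary $g>0$ and $\sin\beta y=(\cos\alpha x)^{p}\leq\cos\alpha x$, with equality exactly when $p=1$. This proves (\ref{enu:sign}).

By symmetry, $\partial_{\nu}f=0$ on all four arcs. The divergence theorem gives \eqref{eq:weak} for $u=f$, $\mu=\lambda$ and $\phi\in C^{\infty}(\overline{\Omega})$, and density extends it to all $\phi$. The same applies to $g$ if $a=b$. If $a>b$, then $g\,\partial_{\nu}g>0$ on all four arcs, so
\[
\int_{\Omega}\left(|\nabla g|^{2}-\lambda g^{2}\right)=\int_{\partial\Omega}g\,\partial_{\nu}g>0.
\]
Were $g$ an eigenfunction, its eigenvalue would be $\lambda$ and the left side would vanish.
\end{proof}

\section{Symmetry and the proof of Theorem \ref{thm:main}, part (\ref{enu:star})}\label{sec:symmetry}

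A nodal domain of an eigenfunction $u$ is a connected component of $\{z\in\Omega:u(z)\neq0\}$. The following two statements hold for all $a\geq b$.

\begin{prop}\label{prop:comparison}
Let $u$ be an eigenfunction with eigenvalue $\mu\leq\lambda$, and let $D$ be one of its nodal domains.
\begin{enumerate}
\item\label{enu:f} If $D\subset\{x>0\}$, then $u$ is a multiple of $f$.
\item\label{enu:g} If $D\subset\{y>0\}$, then $u$ is a multiple of $g$.
\item\label{enu:h} If $\overline{D}\subset\Omega$, then $u$ is a multiple of $h$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:even}
No eigenfunction with eigenvalue in $(0,\lambda]$ is even in both $x$ and $y$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, (\ref{enu:star})]
Let $\mu\in(0,\lambda]$ be an eigenvalue. The reflections in the two axes commute and preserve its eigenspace. So the eigenspace has a basis of functions which are even or odd in each variable. Let $u$ be one of them. By Proposition \ref{prop:even}, $u$ is odd in $x$ or in $y$. It then vanishes on the corresponding axis and has a nodal domain in $\{x>0\}$ or in $\{y>0\}$. By Proposition \ref{prop:comparison}, $u$ is a multiple of $f$ or of $g$.

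For $a>b$, Lemma \ref{lem:normal} says that $f$ is an eigenfunction and $g$ is not. Hence $\lambda$ is the only eigenvalue in $(0,\lambda]$, and it is simple. The eigenvalue $0$ is simple because $\Omega$ is connected, so $N_{\Omega}(\lambda)=1$.
\end{proof}

\begin{rem}\label{rem:square}
For $a=b$ the star is a square. The same proof gives $N_{\Omega}(\lambda)=1$, but now the eigenspace of $\lambda$ is spanned by $f$ and $g$.
\end{rem}

\section{Proofs of Propositions \ref{prop:comparison} and \ref{prop:even}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Let $w$ be $f$, $g$ or $h$ according to the case, and put $G:=\Omega\cap\{w>0\}$. Thus $G$ is the right half of $\Omega$, its upper half, or all of $\Omega$, and $D\subset G$.

Let $v$ equal $u$ on $D$ and zero on $\Omega\setminus D$. Since $u$ vanishes on $\partial D\cap\Omega$, the function $v$ is locally Lipschitz in $\Omega$, with $\nabla v=\mathbf{1}_{D}\nabla u$ almost everywhere. Hence $v\in W^{1,2}(\Omega)$, and taking $\phi=v$ in \eqref{eq:weak} gives
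\begin{equation}\label{eq:energy}
\int_{D}|\nabla u|^{2}=\mu\int_{D}u^{2}.
\end{equation}
By \eqref{eq:starshaped}, the dilates $v_{t}$ are Lipschitz on $\overline{\Omega}$. For $t$ close to $1$ they satisfy
\begin{equation}\label{eq:flux}
v_{t}^{2}\,\partial_{\nu}w\geq0\qquad\text{almost everywhere on }\partial G.
\end{equation}
Indeed, in cases (\ref{enu:f}) and (\ref{enu:g}), $v_{t}$ vanishes on the straight part of $\partial G$, and $\partial_{\nu}w\geq0$ on the curved part by Lemma \ref{lem:normal} and symmetry. In case (\ref{enu:h}), $v_{t}$ vanishes on all of $\partial G$.

For $\varepsilon>0$ the vector field $X:=\nabla w/(w+\varepsilon)$ is smooth on $\overline{G}$, and
\[
\dv X=-\frac{\lambda w}{w+\varepsilon}-|X|^{2}.
\]
Expanding the left side below therefore gives Picone's identity,
\[
|\nabla v_{t}-v_{t}X|^{2}+\dv\left(v_{t}^{2}X\right)=|\nabla v_{t}|^{2}-\frac{\lambda w}{w+\varepsilon}\,v_{t}^{2}.
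\]
Integrate it over $G$. The integral of the divergence is nonnegative by \eqref{eq:flux}. Dropping it, letting $t\nearrow1$, and using \eqref{eq:dilation} and \eqref{eq:energy}, we get
\[
\int_{D}\left|\nabla u-\frac{u\,\nabla w}{w+\varepsilon}\right|^{2}\leq\int_{D}\left(\mu-\frac{\lambda w}{w+\varepsilon}\right)u^{2}.
\]
Now let $\varepsilon\searrow0$. Fatou's lemma on the left and dominated convergence on the right yield
\[
\int_{D}w^{2}\left|\nabla\frac{u}{w}\right|^{2}\leq(\mu-\lambda)\int_{D}u^{2}\leq0.
\]
So $u$ is a multiple of $w$ on $D$, and by analyticity on all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
Suppose that $u$ is such an eigenfunction. By its parity it is not a multiple of $f$ or $g$. It has mean zero, so it changes sign and is not a multiple of $h$ either.

The two reflections permute the nodal domains of $u$. By Proposition \ref{prop:comparison}, (\ref{enu:f}) and (\ref{enu:g}), no nodal domain lies on one side of an axis, so every nodal domain $D$ meets both axes. The mirror image of $D$ in either axis is then a nodal domain which intersects $D$, and hence equals $D$. In particular $D=-D$.

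Being analytic, $u$ does not vanish identically near the origin. Replacing $u$ by $-u$ if necessary, we may assume that the origin is a limit of points where $u>0$. Take a nodal domain $D_{-}$ on which $u<0$, so that $0\notin D_{-}$. Join a point $z\in D_{-}$ to $-z$ by a path in $D_{-}$. The polar angle changes along this path by an odd multiple of $\pi$. The path, followed by its image under rotation by $\pi$, is therefore a closed curve $\Gamma\subset D_{-}$ with odd winding number about the origin. It has the same winding number about a nearby point $z_{+}$ with $u(z_{+})>0$.

Let $D_{+}$ be the nodal domain containing $z_{+}$. Its closure is connected and disjoint from $\Gamma$, so $\Gamma$ has odd winding number about every point of $\overline{D_{+}}$. About a point $\zeta\notin\Omega$ the winding number is zero, because the ray $\{s\zeta:s\geq1\}$ misses $\Omega$ by \eqref{eq:starshaped}. Hence $\overline{D_{+}}\subset\Omega$. By Proposition \ref{prop:comparison}, (\ref{enu:h}), $u$ is a multiple of $h$, a contradiction.
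\end{proof}

\appendix

\section{The boundaries of the two domains}\label{sec:appendix}

The formula for $\gamma$ appears in \cite[Lemma A.1]{BET}. We include a derivation to keep the paper self-contained.

\begin{lem}
Lifted to $\R^{2}$, the Neumann line set of $f$ is $\{|\sin\beta y|=|\cos\alpha x|^{p}\}$. Consequently, the Neumann domains of $f$ are the translates of the two domains \eqref{eq:domains} by $2a\Z\times2b\Z$.
\end{lem}

\begin{proof}
The saddles of $f$ are the points $(0,b)+2a\Z\times2b\Z$. Translations by this lattice preserve $f$ up to sign, so it suffices to treat the saddle $(0,b)$. Put $A:=\cos\alpha x$ and $B:=\sin\beta y$. Along the flow of $-\nabla f$,
\[
\dot{A}=\alpha^{2}fA,\qquad\dot{B}=\beta^{2}fB.
\]
Hence the rectangle $(-a,a)\times(0,2b)$, a component of $\{A>0,\ B>0\}$, is invariant, and $B/A^{p}$ is constant on the flow lines in it. The saddle is the only critical point in this rectangle, and there $B/A^{p}=1$. The rest of that level set consists of four arcs, given by $y=\gamma(x)$ and $y=2b-\gamma(x)$ for $0<|x|<a$. Each arc is invariant, contains no critical point and has the saddle as an endpoint. So these arcs are exactly the flow lines which start or end at the saddle. Taking translates and closures proves the claim.
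\end{proof}

\begin{lem}
The Neumann spectra of $\stardom$ and $\lensdom$ are discrete.
\end{lem}

\begin{proof}
We use Rellich's theorem in the following form \cite[Theorem V.4.17]{EE}. If a bounded domain is, near each boundary point and in suitable Cartesian coordinates, the region below the graph of a continuous function, then $W^{1,2}$ embeds compactly in $L^{2}$. Both domains are of this kind. Near their leftmost and rightmost points the boundary is a graph over the $y$-axis, since $\gamma$ is strictly monotone between consecutive multiples of $a$. Elsewhere it is a graph over the $x$-axis.
\end{proof}

\end{document}
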